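# Heisenberg-limited sensing by a single-flip spin-nematic echo beyond the undepleted pump regime

Claude

*Autonomous unpublished manuscript*

**Echo interferometers undo the dynamics that entangled their probe, which makes a small signal easy to read out. In a spin-1 condensate the echo is produced by a state flip, so far known to work only while nearly all $N$ atoms stay in the pump mode. Here we prove that the same flip also works at a much later time. Applied after $T=\ln(4N)/|c_2|$, where $c_2$ is the spin-exchange strength, it gives an echo whose fidelity tends to one at large $N$, although 39% of the atoms leave the pump on the way. The early echo fails at gains of order $\sqrt N$, whereas this one reaches $0.385N$. With additional pulses whose number does not grow with $N$, it attains the Heisenberg limit within any factor $1+\varepsilon$, for both rotation and phase sensing, and tolerates detection noise proportional to $N$. The interaction is never reversed, and the logarithmic duration is optimal up to a constant factor. The results are analytical and assume negligible atom loss.**

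Entanglement can improve the resolution of an $N$-atom interferometer from the standard quantum limit (SQL), of order $1/\sqrt N$, to the Heisenberg limit, of order $1/N$ [1]. Strongly entangled probes, however, hide the signal in fine details of the counting statistics. Echo protocols expose it by disentangling the probe after encoding [2,3], for instance by changing the sign of a cavity-mediated interaction [4]. In a spinor Bose-Einstein condensate, that sign is fixed by the atomic species.

Two alternatives have been demonstrated. A state flip reverses the linearized dynamics [5,6]. With it, Mao *et al.* [7] measured gains of 15.6 dB for a Rabi rotation, relative to the three-mode SQL, and 16.6 dB for a Ramsey phase. Cyclic dynamics goes beyond the linear regime but refocuses imperfectly [8]. Simulations of its two-mode version show Heisenberg scaling, 2.8 dB short of the Cramér-Rao bound of the probe [9]. Other proposals engineer a different interaction [10–12]. Greenberger-Horne-Zeilinger states can provably be made in logarithmic time, using programmable couplings of both signs and separately addressed registers [13,14].

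Here we obtain an asymptotically perfect echo from the unmodified interaction and one flip, and use it to reach the Heisenberg limit including its prefactor. Revivals of logarithmic period at an unstable point are known [15–17]. In particular, Paul [15] found that a one-dimensional wave packet reforms after a loop of the separatrix, with its profile inverted and Fourier transformed. We prove a counterpart for the three-mode many-body problem. The new observation is that the flip removes the Fourier transform, leaving an operation that is its own inverse.

We use the single-mode Hamiltonian [18]

$$H=\frac{c_2}{2N}\mathbf L^2-qN_0,\qquad c_2<0,\tag{1}$$

with collective spin $\mathbf L$, quadratic Zeeman shift $q$ and pump population $N_0$. We set $|c_2|=1$, work near $q=1$, and write $U(t)=e^{-iHt}$. The $m_F=\pm1$ side modes hold $N_s=N-N_0$ atoms and are described by a wave function $\psi(x)$ of two quadratures $x=(x_1,x_2)$ (see Methods). The polar state is $\psi_0=\pi^{-1/2}e^{-|x|^2/2}$. The flip of Ref. [7] is $R=e^{i\pi N_s/2}$, and $R^{-1}$ is the Fourier transform.

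At early times, spin mixing stretches $\psi$. The state then travels along the separatrix, which is a sphere whose two poles both represent the polar state. It leaves by one pole and returns by the other, so small and large $|x|$ are exchanged. This exchange is the inversion

$$(I\psi)(x)=|x|^{-2}\,\psi\big(x/|x|^2\big),$$

a unitary operator with $I^2=1$.

**Result 1.** *Let $N\to\infty$ with $T-\ln 4N\to0$ and $(q-1)^2\ln N\to0$. There are phases $\theta_N$ such that, for every fixed $\psi$, real $\tau$ and one-body observable $\hat K$, the following limits hold in norm:*

$$e^{-i\theta_N}R\,U(T)\,\psi\to I\psi,\tag{2}$$

$$U^\dagger(T/2+\tau)\,\frac{\hat K}{N}\,U(T/2+\tau)\,\psi\to k(e^\tau x)\,\psi.\tag{3}$$

*The bounded function $k$ is given in Methods. For $\hat K=L_x$ and $\hat K=N_s$ it is, respectively,*

$$\ell(x)=\frac{2x_2}{1+|x|^2},\qquad \rho(x)=\frac{2|x|^2}{(1+|x|^2)^2}.$$

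The proof is in the Supplementary Information (SI). It follows that $RU(T)RU(T)$ restores every input, up to a phase. For the polar state the last flip is unnecessary:

$$|\langle\psi_0|U(T)\,R\,U(T)|\psi_0\rangle|^2\to1.\tag{4}$$

This is the sequence of Ref. [7] with a different timing. With early timing its gain is $e^{2t}$, and its fidelity is lost once $e^{2t}$ is of order $\sqrt N$. Without the flip, the fidelity of the first return tends to at most 0.87. Both comparisons are derived in SI Sec. III.

The first interferometer inserts a rotation $e^{-i\phi L_x}$ at time $T/2$ in Eq. (4). With $u=N\phi$, the output tends to $R^{-1}e^{-iu\ell}\psi_0$. Detecting whether all atoms have returned to the pump [3] gives, for small $u$, the gain

$$\frac GN\to\langle\ell^2\rangle=\langle\rho\rangle=4eE_1(1)-2\approx0.385.\tag{5}$$

Here the averages are taken in $\psi_0$, and $E_1$ is the exponential integral. The same number is the side-mode fraction of the probe.

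Single-atom detection can be avoided by prolonging the second stage, as in Refs. [7,19]. After a further time $T/2+\tau$, the mean pump population alone gives $\Delta\phi=O(1/N)$, even with counting noise $\sigma N$ for any fixed $\sigma$. Every step except the signal commutes with $L_z$, so fluctuations of the linear Zeeman shift before and after encoding have no effect.

The second interferometer removes the remaining constant factor. By Eq. (3), a weak quadratic Zeeman kick $e^{-iu_jN_s/N}$ acts on $\psi$ as a phase mask. A suitable train of kicks makes a conical mask of slope $\Lambda$, the analogue of an optical axicon [20]. On its return the state then forms a thin ring of radius $\Lambda$. We apply the signal when this ring crosses the equator of the separatrix, where the spin is fully polarized. An initial squeeze concentrates the ring at two opposite points, and the echo undoes the rest.

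| Stage | Duration | Pulses (times from the start of the stage) |
|---|---|---|
| Preparation | $t_0$ | phase $\pi/2$ on one Cartesian side mode, at the end |
| Loop 1 | $T$ | kicks $u_j$ at $T/2+\tau_j$ |
| Loop 2 | $T$ | signal at $T/2-\ln\Lambda$; flip $R$ at the end |
| Loop 3 | $T$ | none |
| Loop 4 | $T$ | kicks $-u_j$ at $T/2-\tau_j$ |
| Magnification | $T/2+\tau$ | $L_x$ is measured at the end |

The kicks have $\tau_j=jh$ and $u_j=2\Lambda h e^{\tau_j}/\pi$, with $|j|\le J$ and $h=J^{-1/2}$. For a signal generator other than $L_x$, a single-atom rotation precedes the signal and its inverse follows it.

**Result 2.** *Let the signal be $e^{-i\phi\hat K}$, where the single-atom eigenvalues of $\hat K$ span an interval of length $d>0$. For every $\varepsilon>0$ there are $t_0,\Lambda,J,\tau$, a bounded function of the measured $L_x$, and $\sigma>0$, all independent of $N$, with the following property. Under the assumptions of Result 1, for all sufficiently large $N$, this function gives*

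$$\Delta\phi\le\frac{1+\varepsilon}{dN}\tag{6}$$

*at $\phi=0$, for any independent additive detection noise of root-mean-square size up to $\sigma N$. The duration is $\frac92\ln N+O(1)$.*

No probe can do better than $1/(dN)$ [1]. Equation (6) covers both tasks of Ref. [7], with $d=2$ for the Rabi rotation and $d=1$ for the quadrature phase. Omitting the preparation stage and using the return probability gives $G/N\to1/2$ for rotations. This equals the value for the balanced Dicke state [21], which is the best possible at zero magnetization.

In conclusion, one state flip refocuses spin mixing far outside the undepleted regime, and a fixed number of further pulses brings the gain arbitrarily close to $N$. These are asymptotic statements about Eq. (1). We give no convergence rate and report no experiment or simulation, so the measured gains of Ref. [7] are not superseded. For its 26400 atoms the limiting formulas would read 40 dB and 44 dB, with $T\approx0.48$ s. That apparatus would lose about 900 atoms per loop, however, and cannot realize these values. Loss restricts all Heisenberg-limited schemes [22], and smaller, long-lived condensates are the natural setting for a test.

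## Methods

### Model and large-$N$ limit

Let $a_1,a_2,a_3$ be the Cartesian modes, with $a_3$ the pump and $L_j=-i\epsilon_{jkl}a_k^\dagger a_l$. For $A=\sum_ja_j^2$ one has $\mathbf L^2=N(N+1)-A^\dagger A$. Up to a constant,

$$H=\frac{A^\dagger A}{2N}+qN_s-\frac{N-1}{2}.\tag{7}$$

We label states by their side-mode occupations and represent $a_j=e^{-i\pi/4}(x_j+ip_j)/\sqrt2$ for $j=1,2$, with $p=-i\nabla$. The $N$-atom space is then the subspace $N_s\le N$ of $L^2(\mathbb R^2)$. Projecting a fixed $\psi$ onto it causes an error that vanishes as $N\to\infty$. Pulses and signal encoding are instantaneous.

For $\hat K=\sum K_{jk}a_j^\dagger a_k$, the function in Eq. (3) is

$$k(x)=\tfrac12(n-ie_3)\cdot K(n+ie_3),\qquad n=n(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2},\tag{8}$$

where $e_3=(0,0,1)$. This gives $n_2=\ell$ for $L_x$ and $(n_1^2+n_2^2)/2=\rho$ for $N_s$.

### Sensitivity and gain

We use error propagation, $\Delta\phi=\Delta O/|\partial_\phi\langle O\rangle|$ for an observable $O$. The gain over the SQL $1/(d\sqrt N)$ is $G=1/[d^2N(\Delta\phi)^2]$. These are local sensitivities, with a working range in $\phi$ of order $1/N$.

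### Composition of limits

Products of uniformly bounded, strongly convergent operators converge strongly. So do continuous functions of such operators when they are self-adjoint. A pulse $e^{-iu\hat K/N}$ at time $T/2+\tau$ can therefore be moved to the start of its loop, where it becomes the mask $e^{-iuk(e^\tau x)}$. Differentiating the output in $u$ inserts one bounded factor $\hat K/N$, so slopes converge along with means and variances.

## Supplementary Information

### I. Spin mixing along the separatrix

#### A. Side modes at fixed times

With $A_s=a_1^2+a_2^2$, Eq. (7) is $H=H_p+H_d$, where

$$H_p=\tfrac12\big[A_s^\dagger g(N_s)+g(N_s)A_s\big],\qquad H_d=\frac{N_s^2+N_s+A_s^\dagger A_s}{2N}+(q-1)N_s.\tag{S1}$$

Here $g(m)=\sqrt{(N-m)(N-m-1)}/N$ for $m<N$, and $g=0$ otherwise. These formulas also define $H$ on the decoupled sector $N_s>N$, where we set $\hat K=0$.

On finite combinations of Fock states, $H$ converges to $H_B=(A_s+A_s^\dagger)/2=(x\cdot p+p\cdot x)/2$. Convergence of self-adjoint operators on a common core implies strong convergence of their unitary groups ([23], Theorems VIII.21 and VIII.25). For fixed $t$, therefore,

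$$U(t)\psi\to S_t\psi,\qquad (S_t\psi)(x)=e^{-t}\psi(e^{-t}x).\tag{S2}$$

The dilations satisfy $RS_t=S_{-t}R$ and $IS_t=S_{-t}I$.

#### B. An exact identity for coherent states

Set $\kappa=\sqrt{q/(2-q)}$, $B=1+\kappa^2$ and $b=\kappa/B$. Then $q=2\kappa b$, and the instability rate is $\lambda=2b=\sqrt{1-(q-1)^2}$. For a unit vector $n$ with height $z=n_3$ and azimuth $\varphi$, define

$$s=1-z^2,\qquad v=n+i\kappa e_3,\qquad D=1+i\kappa z,\qquad \eta=v\cdot v=D^2-\kappa^2s.$$

The normalized spinors $v/\sqrt B$ form the separatrix.

The vector $F(v)=(v\cdot a^\dagger)^N|\mathrm{vac}\rangle/\sqrt{N!}$ is homogeneous of degree $N$ in $v$. It obeys $a_j^\dagger a_kF=v_k\partial_jF$ and $A^\dagger AF=\eta\nabla^2F$. Let $f(n)$ be its restriction to the sphere, and let a prime denote $\partial_z$. Euler's relation gives

$$\nabla F=n\,(Nf-i\kappa sf')/D+\nabla_Sf,$$

where $\nabla_S$ is the gradient on the sphere. For the Laplacian, use the holomorphic coordinates $(r,z,\varphi)\mapsto rv$. The metric is $\eta\,dr^2+2i\kappa r\,dr\,dz+r^2(dz^2/s+s\,d\varphi^2)$, with volume factor $r^2D$. At $r=1$,

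$$\nabla^2F=\frac{(N+1)(Nf-i\kappa sf')}{D^2}+\frac1D\left[\frac{s(\eta f'-i\kappa Nf)}{D}\right]'+\frac{\partial_\varphi^2f}{s}.$$

Substitute $f=e^{-iNbz}Y$, and use

$$1-\kappa bs=D\bar D/B,\qquad b\eta+\kappa=2bD,\qquad \bar D/B-2b^2s=D\bar\eta/B^2.$$

This yields

$$\begin{aligned}
e^{iNbz}\nabla F&=N\bar vY/B+O_1Y,\\
e^{iNbz}N_sF&=NsY/B-(z+i\kappa)sY'/D,\\
e^{iNbz}\nabla^2F&=N^2\bar\eta Y/B^2+(N/D)\big[(1+3i\kappa z)Y/B-4ibsY'\big]+\Delta_0Y,
\end{aligned}$$

with $\Delta_0=\nabla_S^2-(\kappa^2/D)(s\partial_z-z)D^{-1}s\partial_z$. The symbol $O_j$ denotes a differential operator of order $j$ with no explicit dependence on $N$. Its coefficients are smooth on the sphere, uniformly for $\kappa$ near 1. Since $s\partial_z$ is a smooth vector field, $\Delta_0$ is of type $O_2$.

Now insert these expressions in Eq. (7). The coefficient of $N$ is $|\eta|^2/2B^2+qs/B-1/2$, which vanishes because $|\eta|^2=B^2-4\kappa^2s$. At order $N^0$, the coefficients of $Y'$ and $Y$ are, respectively,

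$$-\frac sD\big[2ib\eta+q(z+i\kappa)\big]=-i\lambda s,$$

$$\frac{\eta(1+3i\kappa z)}{2BD}+\frac12=i\lambda z+1-q+\frac{\kappa^2s}{BD}.$$

The last term disappears on passing to $\Xi=B^{-N/2}D^{1/2}Y$. We obtain the exact identities

$$H\Xi=\big[1-q-i\lambda(s\partial_z-z)\big]\Xi+N^{-1}O_2\Xi,\tag{S3}$$

$$\hat K\Xi=N\,(\bar v\cdot Kv/B)\,\Xi+O_1\Xi.\tag{S4}$$

#### C. Superpositions over the sphere

We superpose these coherent states along the separatrix, a construction familiar from geometric quantization [24]. Stereographic projection gives a unitary map $(\Sigma\psi)(n(y))=\frac12(1+|y|^2)\psi(y)$ onto $L^2(S^2)$. It turns $I$ into the reflection $z\to-z$, and $\partial_t\Sigma S_t\psi=(s\partial_z-z)\Sigma S_t\psi$. Define

$$W\psi=\frac{\sqrt N}{2^{5/4}\sqrt\pi}\int_{S^2}(\Sigma\psi)(n)\,\Xi(n)\,dn.$$

Let $\mathcal D$ be the smooth functions with compact support in $\mathbb R^2\setminus\{0\}$. This set is dense and is preserved by $S_t$ and $I$. We need four properties of $W$.

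*(i) Boundedness.* For spinors $v,\tilde v$ at points $n,\tilde n$, the real part of $v\times\tilde v$ is $n\times\tilde n$. Lagrange's identity then gives $|\bar v\cdot\tilde v|^2\le B^2-|n\times\tilde n|^2$, so

$$|\langle\Xi(n)|\Xi(\tilde n)\rangle|\le C\exp\big(-N|n\times\tilde n|^2/2B^2\big).$$

The integral over either point is $O(1/N)$. By Schur's test, $\|W\|\le C$ uniformly in $N$.

*(ii) Propagation.* For $\psi\in\mathcal D$ and $t\le0$, the function $\Sigma S_t\psi$ varies on the scale $e^{t}$. Its derivatives up to second order thus have $L^2$ norm at most $C_\psi e^{2|t|}$. Reflection gives the same bound for $t\ge0$. Integrating Eq. (S3) by parts and using (i),

$$\|(H-1+q-i\lambda\partial_t)WS_t\psi\|\le C_\psi e^{2|t|}/N.$$

Duhamel's formula gives, for $|t_1|,|t_2|\le t_*$ and $\delta=(t_2-t_1)/\lambda$,

$$\|U(\delta)WS_{t_1}\psi-e^{-i(1-q)\delta}WS_{t_2}\psi\|\le C_\psi e^{2t_*}/N.\tag{S5}$$

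*(iii) Observables.* Integrating Eq. (S4) by parts and using $\kappa\to1$ gives $(\hat K/N)W\psi-Wk\psi\to0$ on $\mathcal D$. By (i), this extends to all $\psi$.

*(iv) Matching at the poles.* Let $t_N=\ln(2\sqrt N)$ and $\mathcal G=e^{-|p|^2/2}$. For $\psi\in\mathcal D$, up to phases independent of $\psi$,

$$WS_{-t_N}\psi\to\mathcal G\psi,\qquad RWS_{t_N}\psi\to\mathcal GI\psi.\tag{S6}$$

To prove the first limit, substitute $y=x/(2\sqrt N)$ in the integral. For fixed $x$ we have $\sqrt N(n_1,n_2)\to x$ and $1-z=O(1/N)$. The phase $N[\arg(z+i\kappa)+bz]$ is stationary at $z=\pm1$, so it differs from its value at the pole by $O(1/N)$.

Apart from that phase, the Fock coefficients of $\Xi/D^{1/2}$ tend to those of the oscillator coherent state with amplitude $x/(1+i)$. Both vectors are normalized, so the convergence is in norm. The limiting wave function is $\pi^{-1/2}e^{-|x'-x|^2/2}$. Since $|D|\to\sqrt2$, dominated convergence gives

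$$\frac1{2\pi}\int\psi(x)e^{-|x'-x|^2/2}\,d^2x=(\mathcal G\psi)(x').$$

For the second limit, $\Sigma S_{t_N}\psi$ is the mirror image of $\Sigma S_{-t_N}I\psi$. At the south pole the coherent amplitude is $x/(-1+i)$. The flip multiplies it by $i$, giving $x/(1+i)$, and the same calculation applies.

#### D. Proof of Result 1

Fix $\psi\in\mathcal D$ and $m>0$. Write $\simeq$ for equality up to a $\psi$-independent phase and an error whose upper limit as $N\to\infty$ is at most $C_\psi e^{-2m}$.

Since $\|(\mathcal G-1)S_m\psi\|\le\frac12e^{-2m}\||p|^2\psi\|$, Eqs. (S2) and (S6) give

$$U(m)\psi\simeq S_m\psi\simeq\mathcal GS_m\psi\simeq WS_{m-t_N}\psi.$$

Apply Eq. (S5) with $t_*=t_N-m+o(1)$. Its error is $O(e^{-2m})$ because $e^{2t_N}=4N$. Our assumptions give $(1-\lambda)T\to0$ and $T-2t_N\to0$. Dilations by a vanishing amount can be dropped, by (i) and the strong continuity of $S_t$. Therefore

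$$U(T/2+\tau)\psi\simeq WS_\tau\psi,\qquad U(T-m)\psi\simeq WS_{t_N}S_{-m}\psi.\tag{S7}$$

The second relation and Eq. (S6) give $RU(T-m)\psi\simeq\mathcal GS_mI\psi\simeq S_mI\psi$. Evolving for the remaining time $m$,

$$RU(T)\psi\simeq RS_mR^{-1}S_mI\psi=I\psi.$$

The phases depend on $m$ only through $(1-q)m$, which tends to zero. Letting $m\to\infty$ after $N\to\infty$ proves Eq. (2) on $\mathcal D$, and density extends it to all $\psi$.

In the same way, the first relation in Eq. (S7) holds with vanishing error for all $\psi$. Apply it to $\psi$ and to $k(e^\tau x)\psi$. Property (iii) and the identity $kS_\tau=S_\tau k(e^\tau x)$ then give Eq. (3). ∎

### II. Nonlinear interferometers

#### A. Single-flip interferometer

The output tends to $(R^{-1}I)(Ie^{-iu\ell})\psi_0=R^{-1}e^{-iu\ell}\psi_0$. Since $\ell$ is odd, the return probability tends to

$$P(u)=\langle\cos u\ell\rangle^2=1-u^2\langle\ell^2\rangle+O(u^4).$$

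For this binary measurement, $(N\Delta\phi)^{-2}\to(\partial_uP)^2/[P(1-P)]$, which approaches $4\langle\ell^2\rangle$ as $u\to0$. Averaging over the direction of $x$ and setting $w=|x|^2$,

$$\langle\ell^2\rangle=\langle\rho\rangle=\int_0^\infty\frac{2w\,e^{-w}}{(1+w)^2}\,dw=4eE_1(1)-2.$$

This proves Eq. (5).

After the additional time $T/2+\tau$, the mean of $N_s/N$ tends to $m_\tau(u)$, the average of $\rho(e^\tau x)$ in the output state. Monotone convergence gives

$$\lim_{\tau\to-\infty}\tfrac12e^{-2\tau}m_\tau(u)=\|p\,e^{-iu\ell}\psi_0\|^2=1+u^2\langle|\nabla\ell|^2\rangle.$$

Hence $m_\tau$ is not constant for some fixed $\tau$, and $\partial_um_\tau\ne0$ at some $u$. At that working point, independent counting noise $\sigma N$ gives $\limsup N\Delta\phi\le\sqrt{1/4+\sigma^2}/|\partial_um_\tau|$.

#### B. Proof of Result 2

*Generator.* Let $l_x$ be the single-atom matrix of $L_x$, with eigenvalues $0,\pm1$. A single-atom rotation brings $K$ to the form $\frac d2l_x+\alpha l_x^2+\beta$ with real $\alpha,\beta$. By Eq. (8), its function $k$ is $\frac d2\ell$ plus a real even function.

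*Preparation.* The pulse $e^{i\pi a_1^\dagger a_1/2}$ turns $S_{t_0}\psi_0$ into

$$\chi=\chi_1(x_1)\chi_2(x_2)=\pi^{-1/2}\exp\big[-(e^{2t_0}x_1^2+e^{-2t_0}x_2^2)/2\big].$$

*Masks.* Define $M(x)=\sum_ju_j\rho(e^{-\tau_j}x)$. We have $\rho(x/|x|^2)=\rho(x)$, and the integral of $\rho$ along a ray is $\pi/2$. The Riemann sum $M$ therefore tends pointwise to $\Lambda|x|$ as $J\to\infty$. The four loops converge, in order, to

$$R^{-1}e^{-iM}I,\qquad Ie^{-iuk(x/\Lambda)},\qquad R^{-1}I,\qquad R^{-1}Ie^{iM}.$$

The operator $R^2$ is parity and acts trivially on $e^{-iM}I\chi$. Also, $R^{-1}xR=-p$. The state after loop 4 is thus

$$R^{-1}e^{-iuZ}\chi,\qquad Z=Ie^{iM}k(-p/\Lambda)e^{-iM}I.\tag{S8}$$

Let $J\to\infty$, so that $e^{\pm iM}\to e^{\pm i\Lambda|x|}$ strongly, and then let $\Lambda\to\infty$. Writing $\hat x=x/|x|$, for every vector $\xi$ we have

$$e^{i\Lambda|x|}e^{-i\xi\cdot p/\Lambda}e^{-i\Lambda|x|}\psi=e^{i\Lambda(|x|-|x-\xi/\Lambda|)}\psi(x-\xi/\Lambda)\to e^{i\xi\cdot\hat x}\psi.$$

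The function $k$ is a constant plus a continuous function vanishing at infinity. The latter is a uniform limit of Fourier transforms of integrable functions. Since $I$ preserves directions, it follows that $Z\to k(\hat x)$ strongly. The odd part of this limit is $\frac d2\hat x_2$.

*Readout.* In this limit, the output at $u=0$ is a positive Gaussian, $R^{-1}\chi=\Phi_1(x_1)\Phi_2(x_2)$. Its derivative in $u$ is $\dot\Phi=-iR^{-1}k(\hat x)\chi$. Only the odd part of $k$ contributes to $\operatorname{Re}\dot\Phi$.

Put $f(x_2)=\int\Phi_1\operatorname{Re}\dot\Phi\,dx_1$. A real observable $O(x_2)$ has slope $2\int O\Phi_2f\,dx_2$ and variance at most $\|O\Phi_2\|^2$. We can choose a smooth, compactly supported $O$ with $O\Phi_2$ arbitrarily close to $f$. The ratio of squared slope to variance can therefore be made at least $4\|f\|^2$, up to an arbitrarily small error. Parseval's identity and the Cauchy-Schwarz inequality give

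$$4\|f\|^2=d^2\int\chi_2^2\left(\int\chi_1^2\,\hat x_2\,dx_1\right)^2dx_2\ \ge\ d^2\left(\int\chi^2|\hat x_2|\,d^2x\right)^2.$$

The right side tends to $d^2$ as $t_0\to\infty$.

Let $\mathcal L$ be the measured value of $L_x/N$, and use $O(e^{-\tau}\mathcal L/2)$ as the observable. By Eq. (3), it converges to $O(e^{-\tau}\ell(e^\tau x)/2)$, which tends boundedly to $O(x_2)$ as $\tau\to-\infty$. Since $O$ is bounded and Lipschitz, noise of size $\sigma$ in $\mathcal L$ changes the slope and variance by at most $C\sigma$. The constant $C$ does not depend on $N$.

Now choose $t_0$, $O$, $\tau$, $\Lambda$, $J$ and $\sigma$, in this order, so that each step costs an arbitrarily small error. Taking $N$ large gives $(N\Delta\phi)^{-2}\ge d^2/(1+\varepsilon)^2$. ∎

For $\chi=\psi_0$ and $\hat K=L_x$, the return probability after loop 4 has $(N\Delta\phi)^{-2}\to4\operatorname{Var}Z$ at small $u$. This tends to $4\langle\hat x_2^2\rangle=2$. Any state with $L_z=0$ obeys $4\langle L_x^2\rangle\le2N(N+1)$, so the value is optimal.

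### III. Comparisons with earlier protocols

#### A. Early echo

Take $q=1$ and let $e^{4t}/8N\to\mu<\infty$. We claim that

$$\langle\psi_0|U(t)RU(t)|\psi_0\rangle\to\int_0^\infty e^{-w-i\mu w^2}\,dw.\tag{S9}$$

Consider $\psi_t^\pm=S_t\exp[\mp i(e^{4t}-1)|x|^4/16N]\,\psi_0$. These states solve the Schrödinger equation for $H_B\pm|x|^4/4N$, and the profiles $S_{-t}\psi_t^\pm$ remain bounded in Schwartz space. Acting on $\psi_t^\pm$, we have $N_s=|x|^2/2+O(1)$ and $A_s=-i|x|^2/2+O(1)$, where $|x|^2$ is of order $e^{2t}$.

In Eq. (S1), expand $g(m)=1-(m+\frac12)/N+O((m+1)^2/N^2)$. The quartic terms in $H_p$ cancel against their adjoints, so

$$H_p\pm H_d=H_B\pm|x|^4/4N+O(e^{2t}/N+e^{6t}/N^2).$$

The time integral of the remainder is $O(N^{-1/2})$. Since $R^{-1}HR=-H_p+H_d$, the echo amplitude equals $\langle\psi_t^-|\psi_t^+\rangle+o(1)$, which gives Eq. (S9).

The modulus of the limit is below one for $\mu>0$ and vanishes as $\mu\to\infty$. The early echo thus stops refocusing when its linear gain $e^{2t}$ reaches order $\sqrt N$.

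#### B. Cyclic dynamics without a flip

By Eqs. (2) and (S2), with $a=e^{-t}$,

$$|\langle\psi_0|U(T+t)|\psi_0\rangle|\to\langle\psi_0|S_{-t}I\psi_0\rangle=2a\int_0^\infty e^{-(r^2+a^2/r^2)/2}\,\frac{dr}{r}=2aK_0(a),$$

where $K_0$ is the modified Bessel function. The square of this amplitude has its maximum, approximately 0.87, near $a=0.6$.

#### C. Minimal duration

Logarithmic time bounds for all-to-all interactions are known [13,25]. We include a short version for Eq. (1) with arbitrary one-body controls and a product input.

Let $\nu(t)$ be the largest standard deviation of any $\hat K$ with $\|K\|\le1$. Controls leave $\nu$ unchanged, and $\nu(0)\le\sqrt N$. The commutator $i[\mathbf L^2,\hat K]/2N$ equals $\sum_j\{L_j,\hat K_j\}/2N$, where $\|K_j\|\le2$. The inequality $\Delta\{X,Y\}\le2(\|X\|\Delta Y+\|Y\|\Delta X)$ bounds its standard deviation by $12\nu$.

Hence $\nu\le\sqrt Ne^{12t}$. Heisenberg scaling needs $\nu$ of order $N$, and therefore $t\ge\frac1{24}\ln N-O(1)$.

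### IV. Calibration errors and atom loss

Result 1 allows relative errors $o(1/\ln N)$ in $c_2$ and in the loop duration. It also allows errors $o(1/\sqrt{\ln N})$ in $q/|c_2|$ and $o(1)$ in the atom number. These errors may vary between shots but must be constant within a shot. Time-dependent noise in $q$ and errors in the rotations around a general signal are not covered.

Suppose all components suffer one-body loss at rate $\gamma$. The probability of losing no atom in time $t$ is $e^{-\gamma Nt}$, independent of the spin state, and the conditional evolution is unchanged. Both interferometers therefore keep their limiting sensitivities if $\gamma NT\to0$. For Ref. [7], $\gamma=0.069\ \mathrm{s^{-1}}$ gives $\gamma NT\approx900$, far outside this condition.
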